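\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\F}{\mathbb{F}}

\title{Circuits, branch-width and the complexity of\\ Betti numbers of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Johnsen and Verdure showed that the graded Betti numbers of the Stanley--Reisner ring of a matroid determine its generalized Hamming weights. They left open whether it is NP-hard to compute these Betti numbers from the ideal. We show that, under the Exponential Time Hypothesis, the problem is neither NP-hard nor solvable in polynomial time. For input length $L$ we give an algorithm running in time $2^{L^{o(1)}}$, and we show that the hypothesis excludes time $L^{o(\log L)}$, even for binary codes. The algorithm rests on a structural theorem valid for all matroids: the number of circuits grows faster than every polynomial in the branch-width. In particular, codes over arbitrary fields with polynomially many minimal supports have trellis-width $n^{o(1)}$.
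\end{abstract}

\section{Introduction}

Consider a linear $[n,k]$-code and the matroid $M$ on the columns of one of its parity check matrices. The circuits of $M$ are the minimal supports of non-zero codewords. They also give the minimal generators of the Stanley--Reisner ideal $I_M$ of the complex of independent sets. Johnsen and Verdure \cite{JV} proved that the generalized Hamming weights $d_1,\dots,d_k$ are the smallest shifts in the minimal free resolution of this ideal.

This splits the computation of the weights into two substantial tasks. One must pass from the matrix to the ideal, and then from the ideal to its Betti numbers. The whole computation is NP-hard by Vardy's theorem \cite{V}. In \cite[Section 1.3]{JV} the authors ask whether the second task, their Step 3, is NP-hard by itself. They point out that neither Vardy's theorem nor the hardness result of Bayer and Stillman \cite{BS} for general monomial ideals decides this.

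We answer the question, assuming the Exponential Time Hypothesis (ETH). The answer comes from a restriction on matroids: if the list of circuits is short, the matroid decomposes along separations of small order.

\subsection{Structure of the paper}

Section 2 fixes notation and states the results that we quote. In Section 3 we start from large branch-width and obtain either many circuits or a special minor. In Section 4 we show that this minor has many circuits too. Section 5 contains the algorithm and the lower bound. Section 6 gives consequences for weight hierarchies and trellises.

\subsection{Main results}

Write $c(M)$ for the number of circuits of $M$, which is the first Betti number of its Stanley--Reisner ring. Write $\bw(M)$ for its branch-width.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $K_\varepsilon$ such that every matroid $M$ satisfies
\[\bw(M)\le K_\varepsilon\,c(M)^\varepsilon.\]
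\end{theorem}

In the next two statements a matroid is given by its ground set and its list of circuits, that is, by the variables and the minimal generators of $I_M$. The length of this input is $L$.

\begin{theorem}\label{algorithm}
The graded Betti numbers, the generalized Hamming weights and the Tutte polynomial of a matroid can be computed deterministically in time $2^{L^{o(1)}}$. Hence none of these problems is NP-hard under polynomial-time Turing reductions, unless every problem in NP can be solved in time $2^{L^{o(1)}}$.
\end{theorem}

\begin{theorem}\label{lower}
Under ETH, neither the graded Betti numbers nor the generalized Hamming weights can be computed in time $L^{o(\log L)}$, even for matroids of binary codes.
\end{theorem}

\subsection{Remarks on earlier work}

Mayhew \cite{M} studied the complexity of matroid problems when the input is a list of circuits or a similar explicit description. Hlin\v en\'y \cite{H} computed Tutte polynomials by dynamic programming along a branch-decomposition, for matroids represented over a fixed finite field. We use the same scheme, with the list of circuits in place of a representation.

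The closest structural result is the grid theorem of Geelen, Gerards and Whittle \cite{GGW}, which also concerns a fixed finite field. A $g\times g$ grid has $2^{O(g^2)}$ circuits. To deduce Theorem~\ref{main} for such matroids from a grid minor, one would need $g/\sqrt{\log\bw(M)}\to\infty$, and we know of no such bound. From \cite{GGW} we borrow the idea of finding circuits of large rank in a tangle and linking them. The successive contraction of circuits in Section 3 resembles the depth decompositions of \cite{KKLM}. The Ramsey argument in Lemma~\ref{ladder} is a version of the theorem on unavoidable submatrices in \cite{DOOV}.

\section{Definitions and notation}

We follow \cite{O} for matroid theory. Let $M$ have ground set $E$, rank function $r$ and dual $M^*$. Its nullity and connectivity functions are
\[\nu(X)=|X|-r(X),\qquad \lambda(X)=r(X)+r(E-X)-r(E).\]
A set $X$ is a \emph{separator} if $\lambda(X)=0$, and is \emph{coindependent} if $E-X$ spans $M$. Every circuit of a minor $N$ of $M$ is the intersection of $E(N)$ with a circuit of $M$. In particular $c(N)\le c(M)$.

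The generalized Hamming weights are $d_i=\min\{|X|:\nu(X)=i\}$. Let $\beta_{i,j}$ be the graded Betti numbers of the Stanley--Reisner ring of $M$, over any field. By \cite[Theorems 4.1 and 4.2]{JV},
\begin{equation}\label{betti}
\beta_{i,j}=(-1)^{j-i}\sum_{\substack{|X|=j\\ \nu(X)=i}}\ \sum_{\substack{I\subseteq X\\ \nu(I)=0}}(-1)^{|I|},
\qquad d_i=\min\{j:\beta_{i,j}\ne0\}.
\end{equation}

A \emph{branch-decomposition} is a tree with leaf set $E$ whose other vertices have degree three. Each edge displays a partition $(X,E-X)$. The width of the tree is the largest $\lambda(X)$ so displayed, and $\bw(M)$ is the least possible width. It is $0$ if $|E|\le1$. Some authors add $1$ to these quantities.

A \emph{tangle} of order $\theta$ is a family $\mathcal T$ of sets $X$ with $\lambda(X)<\theta$ such that:
\begin{itemize}
\item if $\lambda(X)<\theta$, then $X$ or $E-X$ belongs to $\mathcal T$;
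\item no three members of $\mathcal T$, distinct or not, cover $E$;
\item no set $E-\{e\}$ belongs to $\mathcal T$.
\end{itemize}
We quote three results.
\begin{description}
\item[(Q1)] \cite{RS,GGRW} If $\bw(M)\ge\theta\ge2$, then $M$ has a tangle $\mathcal T$ of order $\theta$. The function
\[\rho(X)=\min\bigl(\{\theta\}\cup\{\lambda(Y):X\subseteq Y\in\mathcal T\}\bigr)\]
is the rank function of a matroid on $E$.
\item[(Q2)] Tutte's linking theorem \cite[Section 8.5]{O}: let $A$ and $C$ be disjoint, and suppose $\lambda(X)\ge m$ whenever $A\subseteq X\subseteq E-C$. Then $M$ has a minor $N$ on $A\cup C$ with $\lambda_N(A)\ge m$.
\item[(Q3)] \cite{OS} Given a rank oracle for a matroid of branch-width $w$, a branch-decomposition of width $O(w+1)$ can be found in time $2^{O(w)}|E|^{O(1)}$.
\end{description}

\begin{definition}
A set $Z$ is \emph{linked} if $\lambda(X)\ge\min(|Z\cap X|,|Z-X|)$ for every $X\subseteq E$.
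\end{definition}

A $\rho$-independent set $Z$ is linked. Indeed $|Z|\le\theta$, and every $X\in\mathcal T$ satisfies $\lambda(X)\ge\rho(Z\cap X)=|Z\cap X|$.

\begin{definition}
A \emph{theta set} is a union of circuits $\Theta$ with $\nu(\Theta)=2$. Its \emph{classes} are the parallel classes of the loopless rank-two matroid $(M|\Theta)^*$.
\end{definition}

The circuits inside $\Theta$ are exactly the complements of its classes. If we contract part of $\Theta$ and at least two classes survive, the remainder is a theta set. Its classes are the surviving parts of the old ones. If exactly one class survives, the remainder is a circuit.

Now let $C$ be a spanning circuit of a matroid. We call the other elements \emph{chords}. For a chord $f$, the set $C\cup\{f\}$ is a theta set having $\{f\}$ as a class. We say that $f$ \emph{separates} $z,z'\in C$ if they lie in different classes of this set.

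\begin{remark}\label{cocircuit}
Two distinct elements $z,z'\in C$, together with the chords that separate them, form a cocircuit. It is the fundamental cocircuit of $z'$ for the basis $C-\{z\}$. To see this, note that the fundamental circuit of a chord $f$ is the complement in $C\cup\{f\}$ of the class of $z$.
\end{remark}

\begin{definition}
Chords $f_1,\dots,f_\ell$ form a \emph{ladder} if there are $z_0,\dots,z_\ell\in C$ such that, for $a<b$, the chord $f_i$ separates $z_a$ and $z_b$ exactly when $a<i\le b$.
\end{definition}

Subsequences and reversals of ladders are ladders.

\begin{example}\label{fan}
Join a vertex $h$ to every vertex of a path $v_0\dots v_{\ell+1}$. In the graphic matroid, the outer cycle is a spanning circuit. The edges $f_i=hv_i$, $1\le i\le\ell$, form a ladder, with $z_a=v_av_{a+1}$. There are only $\binom{\ell+2}2$ circuits, and each contains at most two chords.
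\end{example}

\section{Relation between branch-width and theta sets}

We first find a circuit that contains a large linked set.

\begin{lemma}\label{attach}
Let $N$ be a matroid and $Y$ a set such that $N/Y$ is connected. Let $P$ be a separator of $N|Y$ that is not a separator of $N$. Then every $g\notin Y$ lies in a circuit of $N/Y$ that is independent in $N/(Y-P)$.
\end{lemma}

\begin{proof}
Put $N'=N/(Y-P)$. Since $r_N(Y)=r_N(P)+r_N(Y-P)$, we have $\lambda_{N'}(P)=\lambda_N(P)>0$. The matroid $N'/P$ is connected, so $E(N)-Y$ lies in one component of $N'$. This component must meet $P$. Hence some circuit of $N'$ contains $g$ and meets $P$. Its part outside $P$ is independent in $N'$ and is a union of circuits of $N'/P$. Take one of these that contains $g$.
\end{proof}

\begin{proposition}\label{deep}
If $t\ge2$ and $\bw(M)\ge t^2$, then some circuit of $M$ contains a linked set of size $t$.
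\end{proposition}

\begin{proof}
Take a tangle $\mathcal T$ of order $\theta=t^2$, with rank function $\rho$.

We first show that $M/Y$ is connected, with at least two elements, whenever $Y$ is a $\rho$-flat with $\rho(Y)<\theta$. A set attaining the minimum in the definition of $\rho(Y)$ has the same $\rho$-rank as $Y$, so it equals $Y$. Thus $Y\in\mathcal T$, $\lambda(Y)=\rho(Y)$ and $|E-Y|\ge2$. Suppose that $E-Y$ is the disjoint union of non-empty separators $A,B$ of $M/Y$. Then
\[\lambda(Y\cup B)=\lambda(A)=r(A)+r(Y)-r(A\cup Y)\le\lambda(Y).\]
As $Y$ is a $\rho$-flat, $Y\cup B\notin\mathcal T$. Hence $A\in\mathcal T$, and likewise $B\in\mathcal T$. But $Y,A,B$ cover $E$, which is impossible.

Suppose now, for a contradiction, that every circuit of $M$ has $\rho$-rank at most $t-1$. The same then holds for the circuits of its minors. We construct $\rho$-flats $Y_0\subset\dots\subset Y_t$ with $\rho(Y_i)\le i(t-1)<\theta$. Write
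\[M_i=M/Y_i,\qquad X_i=Y_i-Y_{i-1}.\]
Each $M_i$ will be connected, by the preceding paragraph.

Let $Y_0$ be the $\rho$-closure of $\emptyset$, and let $D_1$ be any circuit of $M_0$. Given a circuit $D_i$ of $M_{i-1}$, let $Y_i$ be the $\rho$-closure of $Y_{i-1}\cup D_i$. Let $P_i$ be the component of $M_{i-1}|X_i$ containing $D_i$. Call a circuit of $M_i$ \emph{attached} if it is independent in $M_{i-1}/(X_i-P_i)$. Lemma~\ref{attach} gives an attached circuit $D_{i+1}$ of $M_i$, so the construction continues.

For $i=t,t-1,\dots,1$ we now find a circuit $\Gamma_i$ of $M_{i-1}$ that meets each of $X_i,\dots,X_t$ and is attached if $i\ge2$. Start with $\Gamma_t=D_t$.

Given $\Gamma_{i+1}$, consider the circuits of $M_{i-1}|(X_i\cup\Gamma_{i+1})$ that meet $\Gamma_{i+1}$. There is at least one, and each contains $\Gamma_{i+1}$, because $\Gamma_{i+1}$ is a circuit of $M_i$. Each also meets $P_i$, because $\Gamma_{i+1}$ is attached. If $i=1$, take any of them as $\Gamma_1$.

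If $i\ge2$, let $W$ be the component of this restriction that contains $\Gamma_{i+1}$. It contains $P_i$, and hence $D_i$. Put $N=M_{i-2}|(X_{i-1}\cup W)$. Then $N/X_{i-1}=M_{i-1}|W$ is connected. The set $P_{i-1}$ is not a separator of $N$, because $D_i\subseteq W$ is attached. Lemma~\ref{attach}, applied with $g\in\Gamma_{i+1}$, gives the required $\Gamma_i$.

Choose an element of $\Gamma_1$ from each $X_i$. These $t$ elements are $\rho$-independent, since the $Y_i$ are $\rho$-flats. This is the desired contradiction. So some circuit contains a $\rho$-independent set of size $t$, and this set is linked.
\end{proof}

Next we try to modify that circuit so as to avoid chosen elements. If this can always be done at small cost, we obtain many circuits.

\begin{lemma}\label{theta}
Suppose that a circuit of $M$ contains a linked set $Z$ of size $4m^2$, where $m\ge1$. Then either $c(M)\ge2^m$, or some theta set has two classes that each contain at least $m$ elements of $Z$.
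\end{lemma}

\begin{proof}
Assume there is no such theta set. Call a sequence of $j$ distinct elements of $Z$ \emph{admissible} if some circuit avoids all its terms and misses at most $jm$ elements of $Z$. The empty sequence is admissible.

Take an admissible sequence of length $j<m$, with set of terms $S$ and circuit $\Gamma$. Let $z,z'$ be distinct elements of $\Gamma\cap Z$. The set $X=S\cup\{z,z'\}$ has at most $|Z|/2$ elements. Hence $\lambda(X)=|X|$, so $X$ is coindependent.

Extend $\Gamma-\{z\}$ to a basis of $M\backslash S$. The fundamental cocircuit of $z'$ in $M\backslash S$ is not contained in $\{z,z'\}$. So some element $f\ne z$ outside the basis has a fundamental circuit $\Gamma'$ containing $z'$. Then $\Gamma\cup\Gamma'$ is a theta set avoiding $S$. The elements $z$ and $z'$ lie in different classes, since $z\notin\Gamma'$.

One of these two classes contains fewer than $m$ elements of $Z$. Its complement in the theta set is a circuit that misses at most $(j+1)m$ elements of $Z$. Thus $z$ or $z'$ extends the sequence admissibly.

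It follows that all but at most one of the elements of $\Gamma\cap Z$ extend the sequence. This gives at least $2m^2$ extensions, so there are at least $(2m^2)^m$ admissible sequences of length $m$. One circuit witnesses at most $(m^2)^m$ of them. Hence $c(M)\ge2^m$.
\end{proof}

\begin{definition}
A \emph{cylinder} is a matroid $N$ on a disjoint union $\Theta\cup T$ with the following properties. The set $\Theta$ is a spanning theta set. For some class $A$ of $\Theta$, the set $T$ is independent both in $N/A$ and in $N/(\Theta-A)$.
\end{definition}

Deleting elements of $T$ from a cylinder leaves a cylinder.

\begin{lemma}\label{link}
Suppose that two classes of a theta set $\Theta$ of $M$ each contain at least $m$ elements of one linked set. Then $M$ has a minor that is a cylinder with $|T|\ge m-1$.
\end{lemma}

\begin{proof}
Let $A$ be one of the two classes, and let $C$ be the circuit $\Theta-A$. Every $X$ with $A\subseteq X\subseteq E-C$ has $\lambda(X)\ge m$. By (Q2), some $Y\subseteq E-\Theta$ satisfies
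\[\phi(Y):=r(A\cup Y)+r(C\cup Y)-r(\Theta\cup Y)-r(Y)\ge m.\]
Choose $Y$ minimal. Suppose that $y\in Y$ is spanned by $A\cup(Y-\{y\})$. Removing $y$ leaves the first and third terms unchanged, and by submodularity it does not decrease $r(C\cup Y)-r(Y)$. This contradicts minimality. So $Y$ is independent in $M/A$, and by symmetry in $M/C$.

Let $Y_0$ be a basis of $(M/\Theta)|Y$, and put $T=Y-Y_0$. Then $(M|(\Theta\cup Y))/Y_0$ is a cylinder. Finally,
\[m\le\phi(Y)=r(A)+r(C)-r(\Theta)+|T|\le1+|T|.\qedhere\]
\end{proof}

\section{Branch-width and the number of circuits}

\subsection{Circuits with many chords}

We show that a cylinder with $T$ large has a circuit containing many elements of $T$. The first lemma handles theta sets with many classes. It is what allows us to dispense with any assumption of representability.

\begin{lemma}\label{classes}
For every $s\ge1$ there is an integer $p(s)$ with the following property. Let $N$ be a matroid on a disjoint union $\Theta\cup T$, where $\Theta$ is a spanning theta set. If a coindependent subset of $\Theta$ meets at least $p(s)$ classes, then some circuit contains at least $s$ elements of $T$.
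\end{lemma}

\begin{proof}
Put $p_s=s+1$, put $p_j=p_{j+1}^2+j$ for $0\le j<s$, and let $p(s)=p_0$. Let $Z$ be a coindependent set of $p_0$ elements from distinct classes. We work in $N^*$. There both $Z$ and $T$ are independent, and $N^*/T=(N|\Theta)^*$ has rank two.

For $j=0,\dots,s$ we construct $j$-element sets $T_j\subseteq T$ and $S_j\subseteq Z$, and a $p_j$-element set $Z_j\subseteq Z-S_j$, such that:
\begin{itemize}
\item $B_j=(T-T_j)\cup S_j$ is independent in $N^*$;
\item in the rank-two matroid $N^*/B_j$, no element of $T_j\cup Z_j$ is a loop, and no two elements of $Z_j$ are parallel.
\end{itemize}
Start with $Z_0=Z$.

Given the sets for $j<s$, discard from $Z_j$ the elements parallel in $N^*/B_j$ to an element of $T_j$. The remaining set $Z'$ has at least $p^2$ elements, where $p=p_{j+1}\ge2$. Choose distinct $z_1,z_2,z_3\in Z'$. The set $B_j\cup\{z_1,z_2\}$ is a basis of $N^*$. The fundamental circuit of $z_3$ cannot lie inside the independent set $Z$, so it contains some $f\in T-T_j$.

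Thus $Z'$ is a non-collinear set of distinct points in the rank-three matroid $\Pi=N^*/(B_j-\{f\})$. Some $z\in Z'$ lies on at least $p$ lines spanned by points of $Z'$. Indeed, if a point lies on fewer than $p$ such lines, one of them contains at least $p$ points of $Z'$, and any point of $Z'$ off that line will do.

Put $T_{j+1}=T_j\cup\{f\}$ and $S_{j+1}=S_j\cup\{z\}$, so that $N^*/B_{j+1}=\Pi/z$. Form $Z_{j+1}$ by taking a point of $Z'-\{z\}$ from each of $p$ lines through $z$. The element $f$ is not a loop of $\Pi/z$, since $z$ is not a loop of $\Pi/f$. No element of $T_j$ is a loop of $\Pi/z$, since none is a loop or parallel to $z$ in $\Pi/f$. This completes the step.

At the end, choose $z\in Z_s$ that is parallel in $N^*/B_s$ to no element of $T_s$. The hyperplane of $N^*$ spanned by $B_s\cup\{z\}$ avoids $T_s$. Its complement is the required circuit of $N$.
\end{proof}

Example~\ref{fan} shows that a spanning circuit with many independent chords need not give a circuit using many chords. Ladders are the only obstruction.

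\begin{lemma}\label{ladder}
Fix $s$ and $\ell$. Let a matroid have a spanning circuit $C$ whose set of chords $T$ is independent. If $|T|$ is sufficiently large in terms of $s$ and $\ell$, then either some circuit contains at least $s$ chords, or there is a ladder of length $\ell$.
\end{lemma}

\begin{proof}
Assume that every circuit contains fewer than $s$ chords. Extend $T$ to a basis and let $Z\subseteq C$ be its complement. Then $Z$ is coindependent and $|Z|=|T|+1$. By Remark~\ref{cocircuit}, any two elements of $Z$ are separated by a chord. By Lemma~\ref{classes}, applied to $\Theta=C\cup\{f\}$, each chord $f$ divides $Z$ into fewer than $p=p(s)$ parts.

Put $Z_1=Z$. While $|Z_i|\ge2$, choose a chord $f_i$ that separates two elements of $Z_i$. Let $Z_{i+1}$ be a largest part into which $f_i$ divides $Z_i$, and choose $z_i\in Z_i-Z_{i+1}$. The process runs for at least $\log_p|Z|$ steps. The chords $f_i$ are distinct, since $f_i$ does not divide $Z_{i+1}$.

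Number the parts into which $f_i$ divides $Z$ by integers in $\{0,\dots,p-1\}$, giving $0$ to the part containing $Z_{i+1}$. For $h<i$, colour the pair $\{h,i\}$ by the number of the part of $f_i$ that contains $z_h$. By Ramsey's theorem we may pass to a subsequence of length $\max(s,2\ell+1,3)$ in which all pairs have one colour. Renumber it from $1$.

Suppose the colour is $0$. Then $f_i$ separates $z_i$ from all the other $z_h$, and those lie in a single class. Contract the rest of $C$. The $z_i$ now form a circuit, and $f_i$ is parallel to $z_i$. So the $f_i$ form a circuit of this minor, contrary to our assumption.

Hence the colour is not $0$. For each $f_i$, the earlier $z_h$ lie in one class and the later ones in another. Thus $f_2,f_4,\dots,f_{2\ell}$ is a ladder, witnessed by $z_1,z_3,\dots,z_{2\ell+1}$.
\end{proof}

In a cylinder the obstruction would have to occur on two circuits at once. We can then pass back and forth between them.

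\begin{proposition}\label{zigzag}
For every $s$ there is $\tau(s)\ge s$ such that every cylinder with $|T|\ge\tau(s)$ has a circuit containing at least $s$ elements of $T$.
\end{proposition}

\begin{proof}
Let $N$ be a cylinder with no such circuit, and suppose $|T|$ is sufficiently large in terms of $s$. No minor of $N$ has such a circuit either. Let $A$ be the distinguished class and put $C=\Theta-A$.

Extend $T$ to a basis $T\cup X$ of $N/A$, with $X\subseteq C$. Since $\nu(A)\le1$, the rank of $N/A$ is at most $|C|-1$. So $Z=C-X$ has more than $|T|$ elements, and it is coindependent in $N$. By Lemma~\ref{classes}, some class $A'\subseteq C$ satisfies $|A'\cap Z|>|T|/p(s)$.

Put $N'=N/(\Theta-A-A')$. Here $A$ and $A'$ are circuits, and the restriction to the spanning set $A\cup A'$ is their direct sum. Consequently $A$ is a spanning circuit of $N'/A'$, and $A'$ is a spanning circuit of $N'/A$.

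The set $T$ is independent in $N'/A'=N/C$. In $N'/A$ the set $A'\cap Z$ is still coindependent, so $T$ has rank at least $|A'\cap Z|-1$ there. Thus a subset of $T$ of size at least $|T|/p(s)-1$ is independent in both contractions. Delete the rest of $T$.

Fix an even $\ell\ge s$. Lemma~\ref{ladder} gives a very long ladder in $N'/A$. Apply the lemma again in $N'/A'$, keeping only the chords of that ladder, to obtain $\ell^2$ chords that form a ladder in both contractions. The two orders may differ. By the Erd\H os--Szekeres theorem they agree or are opposite on some $\ell$ chords. We therefore have a sequence $f_1,\dots,f_\ell$ that is a ladder in both contractions. Let $z_0,\dots,z_\ell\in A$ and $z'_0,\dots,z'_\ell\in A'$ witness this.

Restrict $N'$ to $A\cup A'\cup\{f_1,\dots,f_\ell\}$. This matroid has rank $|A|+|A'|-2$. Cocircuits of a contraction are cocircuits of the matroid itself. So by Remark~\ref{cocircuit} it has the cocircuits
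\[\{z_{i-1},z_{i+1},f_i,f_{i+1}\},\qquad \{z'_{i-1},z'_{i+1},f_i,f_{i+1}\}\qquad(1\le i<\ell).\]
Remove the $\ell+1$ elements $z_1,z_3,\dots,z_{\ell-1}$ and $z'_0,z'_2,\dots,z'_\ell$. There remain $|A|+|A'|-1$ elements, so they contain a circuit $D$. What remains of $A\cup A'$ is independent, so $D$ contains some $f_i$.

A circuit cannot meet a cocircuit in exactly one element. Use the first displayed cocircuit for even $i$ and the second for odd $i$. We find that $f_i\in D$ if and only if $f_{i+1}\in D$. Hence $D$ contains all $\ell$ chords, a contradiction.
\end{proof}

\subsection{Counting the circuits}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix an integer $s>4/\varepsilon$ and put $\tau=\tau(s)$. Let $w=\bw(M)$ and $m=\lfloor w^{1/4}/2\rfloor$, and suppose $m>\tau$. By Proposition~\ref{deep}, some circuit contains a linked set of size $4m^2$. By Lemmas~\ref{theta} and~\ref{link}, either $c(M)\ge2^m$, or $M$ has a cylinder minor $N$ with $u:=|T|\ge m-1$.

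In the second case, each $\tau$-element subset $T'\subseteq T$ gives a cylinder $N|(\Theta\cup T')$. By Proposition~\ref{zigzag}, it contains a circuit with at least $s$ elements of $T'$. A given circuit arises from at most $\binom{u-s}{\tau-s}$ subsets $T'$. Therefore
\[c(M)\ge c(N)\ge\binom u\tau\Big/\binom{u-s}{\tau-s}=\binom us\Big/\binom\tau s\ge\Bigl(\frac{m-1}\tau\Bigr)^s.\]
In both cases $c(M)\ge w^{1/\varepsilon}$ once $w$ is large in terms of $\varepsilon$. Smaller $w$ are absorbed into $K_\varepsilon$, since a matroid without circuits has branch-width $0$.
\end{proof}

\section{The complexity of Betti numbers and Hamming weights}

\subsection{The circuits give the Betti numbers in subexponential time}

From the list of circuits, the greedy algorithm computes the rank of any set in polynomial time. The next lemma says that a few circuits record everything that matters across a separation of small order.

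\begin{lemma}\label{label}
Let $X\subseteq A\subseteq E$. In polynomial time one can find a set $X^\circ\subseteq X$, equal to the intersection of $A$ with a union of at most $\lambda(A)$ circuits, such that
\begin{equation}\label{same}
r(X\cup Y)-r(X)=r(X^\circ\cup Y)-r(X^\circ)\qquad\text{for all }Y\subseteq E-A.
\end{equ}
\end{lemma}

\begin{proof}
Put $B=E-A$, and choose bases $X_0$ of $X$ and $B_0$ of $B$. The set $X_0\cup B_0$ has nullity
\[j=r(X)+r(B)-r(X\cup B)\le\lambda(A).\]
Let $U$ be the union of its $j$ fundamental circuits with respect to any basis, and put $X^\circ=U\cap A$. Then $X^\circ$ is independent and $\nu(X^\circ\cup B_0)=j$. For $Y=B$, both sides of \eqref{same} equal $r(B)-j$. For $Y=\emptyset$, both vanish. By submodularity, the right side minus the left side is non-decreasing in $Y$. Hence it is always zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
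Put $n=|E|$; we may assume $n\ge2$. Use (Q3) to find a branch-decomposition of width $w=O(\bw(M)+1)$. Root it by subdividing an edge, and identify each vertex with the set $A$ of leaves below it. Then $\lambda(A)\le w$.

We assign to each $X\subseteq A$ a label $X^\circ$ satisfying \eqref{same}, using a fixed deterministic implementation of Lemma~\ref{label}. At a leaf, apply the lemma to $X$. If $A$ has children $A_1,A_2$, put $X_i=X\cap A_i$. Applying \eqref{same} at both children gives, for $Y\subseteq E-A$,
\[r(X\cup Y)=r(X_1^\circ\cup X_2^\circ\cup Y)+\sum_{i=1}^2\bigl(r(X_i)-r(X_i^\circ)\bigr).\]
So we may obtain the label of $X$ by applying the lemma to $X_1^\circ\cup X_2^\circ$. With $Y=\emptyset$, the same formula determines $r(X)$.

Call $(|X|,r(X),X^\circ)$ the \emph{state} of $X$ at $A$. It is computable in polynomial time from the states of $X_1$ and $X_2$. There are at most $(n+1)^2(c(M)+1)^w$ states at each vertex.

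For each vertex $A$ and each ordered pair of states, store the number of pairs $I\subseteq X\subseteq A$ with those states. A leaf has three such pairs. At any other vertex, multiply entries of the two children's tables and add each product to the entry of the resulting states. All entries are at most $3^n$.

The table at the root counts the pairs $I\subseteq X\subseteq E$ by their sizes and ranks. Formula \eqref{betti} now gives the Betti numbers and the weights. The entries with $I=\emptyset$ give the Tutte polynomial.

The total time is $L^{O(w+1)}$. Since $c(M)\le L$, Theorem~\ref{main} bounds this by $2^{L^{o(1)}}$. That bound is preserved by polynomial-time Turing reductions, which proves the last assertion.
\end{proof}

\subsection{A negative result for polynomial time}

ETH asserts that, for some $\delta>0$, 3-SAT on $v$ variables cannot be solved in time $2^{\delta v}$. By \cite{IPZ}, it also excludes time $2^{o(v)}$ when $v$ is the number of clauses. We may assume that each variable occurs in at most three clauses, each with at most three literals. This follows by replacing the occurrences of a variable by copies joined in a cycle of implications.

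\begin{proof}[Proof of Theorem~\ref{lower}]
Take such a formula with $v\ge16$ clauses, and put $u=\lceil\sqrt v\rceil$. Divide the clauses into $u$ groups of at most $u$ clauses. Each variable shares a group with fewer than $9u$ others. Greedily colour the variables with $9u$ colours so that, within each group, distinct variables have distinct colours.

Let $e_1,\dots,e_u$ be the standard basis of $\F_2^u$. For non-zero $x\in\F_2^u$ define $Y_x\subseteq\F_2^{9u}$ as follows.
\begin{itemize}
\item If $x=e_a$, it consists of the $y$ that satisfy group $a$ when each variable takes the value of the coordinate given by its colour.
\item If $x=e_a+e_b$ with $a\ne b$, it consists of the $y$ that vanish at the colours of the variables common to groups $a$ and $b$.
\item Otherwise it is all of $\F_2^{9u}$.
\end{itemize}
The formula is satisfiable if and only if some linear map $\psi$ has $\psi(x)\in Y_x$ for all $x\ne0$. Indeed, the first condition says that $\psi(e_a)$ satisfies group $a$. The second says that these partial assignments agree on common variables.

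Let $P=\{(x,y):x\ne0,\ y\in Y_x\}$. It spans $\F_2^{10u}$, because the vectors of weight at least three span $\F_2^u$. Take its elements as the columns of a generator matrix. The resulting code has dimension $10u$ and length less than $2^{10u}$. Its minimal supports, which are the circuits of its parity check matroid, can be listed in time $2^{O(u)}$.

Subcodes of dimension $9u$ correspond to subspaces $W\subseteq\F_2^{10u}$ of dimension $u$. The subcode corresponding to $W$ vanishes exactly on $P\cap W$. Hence
\[d_{9u}=|P|-\max_{\dim W=u}|P\cap W|.\]
The maximum equals $2^u-1$ exactly when all non-zero vectors of some $W$ lie in $P$. Such a $W$ contains no non-zero vector $(0,y)$, so it is the graph of a map $\psi$ as above. Conversely, the graph of any such $\psi$ is a suitable $W$.

Thus $d_{9u}$ decides satisfiability. Since $L=2^{O(u)}$, computing it in time $L^{o(\log L)}$ would solve the formula in time $2^{o(v)}$. By \eqref{betti}, the same applies to the Betti numbers.
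\end{proof}

\section{Consequences for codes}

Theorem~\ref{main} shows that the first Betti number constrains the whole weight hierarchy.

\begin{corollary}\label{weights}
Let $M$ have $n$ elements and nullity $k\ge1$. For $\varepsilon>0$ put $b=K_\varepsilon c(M)^\varepsilon\log_2n$.
\begin{itemize}
\item[a)] The elements can be ordered so that every initial segment $X$ has $\lambda(X)\le b$.
\item[b)] For $1\le i\le k$ we have $d_i\le4(i+b)n/k$.
\end{itemize}
\end{corollary}

\begin{proof}
The case $n=1$ is trivial. Root an optimal branch-decomposition and list its leaves, always visiting a child with the larger number of leaves first. The path from the root to a leaf enters a second child at most $\log_2n$ times. So the preceding leaves form a union of at most $\log_2n$ displayed sets. Subadditivity of $\lambda$ gives a).

Part b) is trivial if $i+b>k$. Otherwise put $p=\lfloor k/(i+b)\rfloor$, and cut the ordering into $p$ intervals of size at most $\lceil n/p\rceil$. If the interval $J$ follows the initial segment $X$, then
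\[\nu(X\cup J)\le\nu(X)+\nu(J)+\lambda(X).\]
The nullities of the intervals therefore sum to at least $k-(p-1)b\ge pi$. One of them is at least $i$. Hence $d_i\le\lceil n/p\rceil\le4(i+b)n/k$.
\end{proof}

For a code over $\F_q$, the minimal trellis has $q^{\lambda(X)}$ states after the initial segment $X$ of coordinates. The least possible maximum of $\lambda(X)$, over all orderings, is the \emph{trellis-width} \cite{K}.

\begin{corollary}
Consider a sequence of linear $[n,k,d]$-codes with $n\to\infty$, over finite fields that may vary with $n$. If the number of minimal supports is bounded by a polynomial in $n$, then the trellis-width is at most $n^{o(1)}$ and $kd\le n^{1+o(1)}$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{weights} with $\varepsilon$ arbitrarily small, taking $i=1$ in b).
\end{proof}

\section{Conclusion}

Under ETH, the passage from the ideal of a matroid to its Betti numbers is not NP-hard (Theorem~\ref{algorithm}), yet it cannot be done in polynomial time (Theorem~\ref{lower}). The first statement holds because a matroid with polynomially many circuits has subpolynomial branch-width (Theorem~\ref{main}).

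We have not determined the exact running time. Our use of Ramsey's theorem makes the $o(1)$ in Theorem~\ref{algorithm} tend to zero very slowly. We conjecture that $\bw(M)=O(\log(c(M)+1))$. If so, the algorithm of Section 5 runs without change in time $L^{O(\log L)}$, which would match Theorem~\ref{lower}.

\end{document}
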